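# How Much $D^0-\bar D^0$ Mixing Can Resonances Generate?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the contribution of light-meson resonances to $D^0-\bar D^0$ mixing without expanding in flavor symmetry breaking. Any number of overlapping, mixed states of either parity is allowed, and vacuum saturation is not used. The GIM cancellation takes the form of inequalities between the mixing parameters and the resonant branching fractions of the $D^0$. We find attainable bounds for octets and singlets with linearly broken masses, widths and weak couplings, and for arbitrary multiplets with linearly broken masses and widths. A weaker bound covers more general breaking. For typical splittings and widths, octets and singlets can account for the measured mixing only if they mediate at least 5–10% of $D^0$ decays.

## I. Basic Approach

In this paper we ask how much neutral $D$ mixing resonances can produce after the GIM cancellation among flavor partners has acted. We neglect CP violation and the third generation. The mixing parameters are $x=(m_+-m_-)/\Gamma_D$ and $y=(\Gamma_+-\Gamma_-)/2\Gamma_D$, where $\pm$ denotes CP. Experiment gives $x\simeq4.2\times10^{-3}$ and $y\simeq6.2\times10^{-3}$ [1], while a recent operator product expansion including condensates gives $x\simeq1.3\times10^{-5}$ [2].

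The resonance mechanism was proposed by Golowich and Petrov [3]. They found individual pseudoscalar contributions of order $10^{-16}$ GeV, or $x,y\sim10^{-4}$. They also expanded the sum over an octet to first order in the SU(3) breaking of decay constants, masses and widths. Resonance effects in decay and mixing were studied further in Refs. [4–6].

Falk, Grossman, Ligeti and Petrov [7] proved that mixing starts at second order in SU(3) breaking, provided the breaking can be treated perturbatively. They identified nearby resonances as an exception and examined it in a model of one octet. The exception matters because flavor splittings and half-widths near $m_D$ are both about 0.1 GeV. We know of no general result which covers it.

Our result is simplest when the symmetry is broken only by a mass term linear in $m_s-m_d$. Then

$$
\sqrt{x^2+y^2}\ \le\ \frac{\kappa^2}{\sqrt{1+\kappa^2}}\,
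\sqrt{B_{\rm SCS}\left(\tan^2\theta\,B_{\rm CF}+\cot^2\theta\,B_{\rm DCS}\right)}\ ,
\tag{1}
$$

and the coefficient cannot be lowered. Here $\kappa$ is the mass splitting in units of the half-width, and $\theta$ is the Cabibbo angle. The $B$'s are the resonant branching fractions for Cabibbo-favored, singly suppressed and doubly suppressed decays. In Eq. (1) and below, $x$ and $y$ denote the resonance contributions.

The rest of this section sets up the amplitudes. Section II treats octets and singlets, Section III treats arbitrary multiplets, Section IV makes contact with data, and Section V concludes.

Describe the neutral spin-zero resonances by finitely many hermitian fields which fill complete multiplets of U-spin, the SU(2) acting on $q=(d,s)$. These multiplets have integer U-spin and transform by real orthogonal matrices. The propagator matrix at $p^2=m_D^2$ is

$$
\Delta=\left(m_D^2-M^2+im_D\Gamma\right)^{-1},
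\tag{2}
$$

with $M^2$ and $\Gamma$ real and symmetric. They need not commute, and their energy dependence plays no role. Unitarity gives $\Gamma\ge0$, and we assume $\Gamma>0$.

Let $h$ be the vector of weak $D^0$-to-resonance vertices, which may contain rescattering phases. With $CP|D^0\rangle=|\bar D^0\rangle$, the mixing amplitude and the resonant branching fraction are

$$
x-iy=\frac{h^T\Delta h}{m_D\Gamma_D}\ ,\qquad
B=\frac{(\Delta h)^\dagger\,\Gamma\,(\Delta h)}{\Gamma_D}\ .
\tag{3}
$$

Thus $B$ includes the interference among resonances but not their interference with direct decay. The separation into resonant and direct amplitudes depends on the choice of fields, and our results hold for each choice.

The weak hamiltonian is a U-spin triplet and the mixing amplitude has $\Delta U=2$ [8,9]. Let $h_a$ be the vertex of the operator with flavor structure $\bar q\sigma_aq$. The CF, SCS and DCS parts of $h$ are, in that order,

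$$
h=\tfrac12\cos^2\theta\,(h_1-ih_2)-\sin\theta\cos\theta\,h_3-\tfrac12\sin^2\theta\,(h_1+ih_2)\ .
\tag{4}
$$

By strangeness conservation, the symmetric tensor $h_a^T\Delta h_b$ is invariant under rotations about the third axis. It is therefore diagonal, with equal 11 and 22 entries. Let $\Gamma_0$ be the U-spin average of $\Gamma$, and define

$$
N=\Gamma_0^{-1/2}\Big[\Gamma+i\,\frac{M^2-m_D^2}{m_D}\Big]\Gamma_0^{-1/2},\qquad
w_a=\frac{\sin\theta\cos\theta}{m_D\sqrt{\Gamma_D}}\,\Gamma_0^{-1/2}h_a\ ,\qquad
\psi_a=N^{-1}w_a\ .
\tag{5}
$$

Equations (3) and (4) become

$$
y+ix=w_3^TN^{-1}w_3-w_1^TN^{-1}w_1\ ,\qquad B_a=\psi_a^\dagger({\rm Re}\,N)\psi_a\ ,
\tag{6}
$$

where

$$
B_3=B_{\rm SCS}\ ,\qquad B_1=\tan^2\theta\,B_{\rm CF}+\cot^2\theta\,B_{\rm DCS}\ .
\tag{7}
$$

Real and imaginary parts of vectors and matrices are taken entry by entry.

To organize the symmetry breaking, introduce $P=-\exp(i\pi U_2)$. We call states with $P=+1$ *allowed* and those with $P=-1$ *forbidden*. Components 1 and 3 of a triplet are allowed, while component 2 and all singlets are forbidden. Write

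$$
N=1+iX+V+Z\ ,\qquad V=\Omega+iK\ ,\qquad w_a=v_a+u_a\quad(a=1,3)\ .
\tag{8}
$$

Here $1+iX$ is the U-spin average of $N$, $V$ is the part which connects allowed to forbidden states, and $Z$ is the remainder. The matrices $X,\Omega,K$ are real. The vectors $v_a$ and $u_a$ are the allowed and forbidden parts of $w_a$. Let $R$ be the quarter turn about the second axis which takes direction 1 into direction 3, and define

$$
\kappa=\|K\|\ ,\qquad\omega=\|\Omega\|\ ,\qquad\zeta=\|Z\|\ ,\qquad e=v_3-Rv_1\ .
\tag{9}
$$

The norm of a matrix is its largest singular value.

The rotation in $P$ reverses the sign of $m_s-m_d$. Hence $K$, $\Omega$ and $u_a$ are odd in $m_s-m_d$. They describe the breaking in masses, widths and weak couplings respectively. The quantities $Z$ and $e$ are even and vanish in the symmetry limit.

By *linear breaking* we mean $Z=e=0$. This holds whenever $M^2$, $\Gamma$ and $h_a$ are linear in $m_s-m_d$, as in the Gell-Mann–Okubo relations. The mixing amplitude still contains all orders in $\kappa$, which need not be small. For linear breaking $\Gamma>0$ implies $\omega<1$, since $P\Omega P=-\Omega$.

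We shall use one elementary inequality twice. Let $A$ be complex symmetric with ${\rm Re}\,A\ge a>0$, and put $f=A^{-1}z$. Then

$$
{\rm Re}\,z^Tf=2\,{\rm Re}\,z\cdot{\rm Re}\,f-f^\dagger({\rm Re}\,A)f\ \le\ 2\,{\rm Re}\,z\cdot{\rm Re}\,f-a\|{\rm Re}\,f\|^2 ,
$$

and maximizing the right side over ${\rm Re}\,f$ gives

$$
{\rm Re}\,z^TA^{-1}z\ \le\ \|{\rm Re}\,z\|^2/a\ .
\tag{10}
$$

This way of separating real and imaginary parts is borrowed from the variational principles for lossy media of Cherkaev and Gibiansky [10].

## II. Contributions of Octets and Singlets

In this section the resonances form SU(3) octets and singlets with $J^{PC}=0^{++}$ or $0^{-+}$. They may be $Q\bar Q$ states, hybrids or glueballs.

**One Ideal Nonet**

Let the $d\bar d$, strange and $s\bar s$ members have $N=n-\sigma$, $n$ and $n+\sigma$, where

$$
n=1+iX\ ,\qquad\sigma=\omega+i\kappa\ ,\qquad
X=\frac{m_K^2-m_D^2}{m_D\Gamma_K}\ ,\qquad
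\kappa=\frac{m_{s\bar s}^2-m_K^2}{m_D\Gamma_K}\ .
$$

Here $m_K$ and $\Gamma_K$ refer to the strange resonance. Let the weak couplings be $w(1-\epsilon)$, $w$ and $w(1+\epsilon)$. Without rescattering phases $w^2=\eta|w|^2$, with $\eta=+1$ for scalars and $-1$ for pseudoscalars. Since $B_1=|w/n|^2$,

$$
y+ix=w^2\left[\frac{(1-\epsilon)^2}{2(n-\sigma)}+\frac{(1+\epsilon)^2}{2(n+\sigma)}-\frac1n\right]
=\eta B_1\,\frac{n^*(\sigma-\epsilon n)^2}{n^2-\sigma^2}\ .
\tag{11}
$$

The three kinds of breaking combine into a perfect square. For $\epsilon=0$ we have $B_3=|w|^2\,{\rm Re}\,[n/(n^2-\sigma^2)]$, and therefore

$$
x^2+y^2=\frac{(\kappa^2+\omega^2)^2}{(X-\kappa\omega)^2+(1+\kappa^2)(1-\omega^2)}\,B_1B_3\ .
\tag{12}
$$

**Any Number of Octets and Singlets**

The fields now consist of U-spin triplets $t_{1,2,3}$ and singlets $s$, with multiplet labels suppressed. Only $t_1$ and $t_2$ are built from strange states, and only $t_2$ is odd under charge conjugation. Hence $N$ has the same block $N_K$ on $t_1$ and on $t_2$, and connects them neither to each other nor to $t_3$ or $s$. Call its other diagonal blocks $N_t$ (on $t_3$) and $N_s$. The matrix $V$ connects only $t_3$ to $s$.

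Block inversion in Eq. (6) gives the exact formula

$$
y+ix=\left[v_3^TN_t^{-1}v_3-v_1^TN_K^{-1}v_1\right]+r^TGr-u_1^TN_K^{-1}u_1\ ,
\tag{13}
$$

with

$$
r=u_3-VN_t^{-1}v_3\ ,\qquad G=\left(N_s-VN_t^{-1}V\right)^{-1}.
$$

The vector $u_1$ measures the difference between the CF and DCS vertices after CKM factors are removed.

Since $t_3=-\frac12\pi^0+\frac{\sqrt3}2\eta_8$, isospin gives $N_t-N_K=\frac14(N_\pi+3N_{\eta_8}-4N_K)$, with a similar expression for the couplings. The first-order formula of Ref. [3] thus corresponds to the linearization of the bracket in Eq. (13). For linear breaking, which we assume in the rest of this section, the bracket vanishes identically.

We first bound $G$. Given a singlet vector $f$, put $k=-N_t^{-1}Vf$ and $F=(k,f)$. Then $NF=(0,G^{-1}f)$, so that

$$
f^\dagger({\rm Re}\,G^{-1})f=F^\dagger(1+\Omega)F\ \ge\ \|k\|^2+\|f\|^2-2\omega\|k\|\|f\|\ \ge\ (1-\omega^2)\|f\|^2 .
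$$

Next put $\psi=N_t^{-1}v_3$. Linear breaking gives $B_1=\|\psi\|^2+\|N_K^{-1}u_1\|^2\ge\|\psi\|^2$. Multiply all vertices by a common phase so that $r^TGr\ge0$. This changes neither $x^2+y^2$ nor any norm. From ${\rm Re}\,r={\rm Re}\,u_3-\Omega\,{\rm Re}\,\psi+K\,{\rm Im}\,\psi$ and the Schwarz inequality,

$$
\|{\rm Re}\,r\|\le\|u_3\|+\sqrt{(\kappa^2+\omega^2)B_1}\ .
$$

Applying Eq. (10) with $A=G^{-1}$, and using $\|N_K^{-1}\|\le1$, we obtain

$$
\boxed{\ \sqrt{x^2+y^2}\ \le\ \frac{\left[\sqrt{(\kappa^2+\omega^2)B_1}+\|u_3\|\right]^2}{1-\omega^2}+\|u_1\|^2\ }
\tag{14}
$$

The number of resonances, their positions and their mixing angles do not appear separately. The only branching fraction needed is that of the strange states.

For $u_1=0$ the bound is the best possible for all values of $\kappa$, $\omega$, $B_1$ and $\|u_3\|$. Here and below, this means best among U-spin models of the form (6). To see it, take one triplet and one singlet with

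$$
V=\sigma\ ,\qquad N_t=1+i\kappa/\omega\ ,\qquad N_s=1+i\kappa\omega\ ,\qquad v_3\ge0\ge u_3\ .
$$

Then $V\psi=\omega v_3=\sqrt{(\kappa^2+\omega^2)B_1}$ and $G^{-1}=1-\omega^2$, which gives equality. For $\omega=0$, equality is approached as ${\rm Im}\,N_t\to\infty$ at fixed $B_1$.

## III. Effect of Arbitrary Multiplet Structure

Multiquark states can lie in larger multiplets, and symmetry breaking can mix multiplets of opposite charge conjugation. Both terms of Eq. (6) are then shifted. We now allow any multiplet content and any breaking with $\omega+\zeta<1$.

**The GIM Cancellation**

Write $v=v_3$, $u=u_3$, $v'=Rv_1$ and $u'=Ru_1$. A prime on a matrix denotes conjugation by $R$, as in $V'=RVR^T$. Since $R$ is real orthogonal and commutes with $P$ and $X$, the matrix $N'$ has the form (8) with the same $X,\kappa,\omega,\zeta$. Let $\chi$ and $\chi'$ be the allowed parts of $\psi_3$ and $R\psi_1$.

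We eliminate the forbidden states by Feshbach projection [11]. Let $g$ be the inverse of $1+iX+Z$ on the forbidden subspace, and define on the allowed subspace

$$
Q=1+Z-VgV\ .
$$

The forbidden part of $\psi_3$ is $g(u-V\chi)$, and

$$
v=(Q+iX)\chi+Vgu\ ,\qquad w_3^T\psi_3=v^T\chi+u^Tg(u-V\chi)\ .
$$

The primed versions of these equations give $v'$ and $w_1^T\psi_1$. Now substitute for $v$ and $v'$ in the last two terms of

$$
v^T\chi-v'^T\chi'=e^T(\chi+\chi')+v'^T\chi-v^T\chi'\ .
$$

The matrix $X$ cancels, leaving

$$
\begin{aligned}
y+ix={}&\chi'^T(Q'-Q)\chi+e^T(\chi+\chi')\\
&+u^Tg\,[u-V(\chi+\chi')]-u'^Tg'\,[u'-V'(\chi+\chi')]\ .
\end{aligned}
\tag{15}
$$

This is the GIM cancellation in exact form. Every term contains either two factors odd in $m_s-m_d$ or one even symmetry-breaking factor.

**The Bound**

We estimate the first term of Eq. (15) in four steps.

1. Let $z=p+iq$ be an allowed vector, with $p$ and $q$ real. We have $-z^TVgVz=(iVz)^Tg\,(iVz)$ and ${\rm Re}(iVz)=-(Kp+\Omega q)$. For any $t>0$,
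$$
\|Kp+\Omega q\|^2\le(\kappa+\omega t)\left(\kappa\|p\|^2+\omega\|q\|^2/t\right).
$$
Equation (10) with $a=1-\zeta$, together with $|z^TZz|\le\zeta\|z\|^2$, then gives ${\rm Re}\,z^TQz\le\alpha\|p\|^2-\beta\|q\|^2$, where
$$
\alpha=1+\zeta+\frac{\kappa(\kappa+\omega t)}{1-\zeta}\ ,\qquad
\beta=1-\zeta-\frac{\omega(\kappa+\omega t)}{t(1-\zeta)}\ .
\tag{16}
$$

2. The symmetric matrix $S=Q-\frac12(\alpha+\beta)$ therefore obeys ${\rm Re}\,z^TSz\le\frac12(\alpha-\beta)\|z\|^2$. For unit vectors $f$ and $k$, put $z_1=(f+k)/2$ and $z_2=i(f-k)/2$. Then $f^TSk=z_1^TSz_1+z_2^TSz_2$ and $\|z_1\|^2+\|z_2\|^2=1$. It follows that $\|S\|\le\frac12(\alpha-\beta)$.

3. Expanding $\|Sz\|^2$ gives $\|Qz\|^2+\alpha\beta\|z\|^2\le(\alpha+\beta)\,z^\dagger({\rm Re}\,Q)z$. If $\beta>0$ and $\rho=\sqrt{\alpha\beta}$, this is equivalent to
$$
\|(Q\pm\rho)z\|^2\le\left(\sqrt\alpha\pm\sqrt\beta\right)^2z^\dagger({\rm Re}\,Q)z\ .
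\tag{17}
$$
The same holds for $Q'$.

4. Insert the identity $2\rho(Q-Q')=(Q'+\rho)(Q-\rho)-(Q'-\rho)(Q+\rho)$ between $\chi'^T$ and $\chi$. Since $Q'$ is symmetric, the Schwarz inequality and Eq. (17) give
$$
|\chi'^T(Q'-Q)\chi|\le\frac{\alpha-\beta}{\sqrt{\alpha\beta}}\,
\left[\chi^\dagger({\rm Re}\,Q)\chi\ \ \chi'^\dagger({\rm Re}\,Q')\chi'\right]^{1/2}.
\tag{18}
$$

Now choose $t=L$, the unique positive root of

$$
(1-\zeta)^2L^2=1-\zeta^2+(\kappa+\omega L)^2 .
\tag{19}
$$

By Eq. (16) this condition says $\alpha=L^2\beta$. Hence $\beta>0$, and the coefficient in Eq. (18) is $L-1/L$.

It remains to identify the quadratic forms in Eq. (18). The vector $F=(\chi,-gV\chi)=\psi_3-(0,gu)$ satisfies $NF=((Q+iX)\chi,0)$. Therefore $\chi^\dagger({\rm Re}\,Q)\chi=F^\dagger({\rm Re}\,N)F$, which equals $B_3$ when $u=0$. The primed form likewise equals $B_1$ when $u'=0$. For symmetric weak vertices, $u_a=e=0$, we have proved

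$$
\boxed{\ \sqrt{x^2+y^2}\ \le\ \Big(L-\frac1L\Big)\sqrt{B_1B_3}\ }
\tag{20}
$$

For linear breaking,

$$
L=\frac{\kappa\omega+\sqrt{1+\kappa^2-\omega^2}}{1-\omega^2}\ ,
\tag{21}
$$

and setting $\omega=0$ gives Eq. (1). The coefficient in Eq. (20) is approximately $(\kappa+\omega)^2+2\zeta$ for weak breaking, and it grows only linearly in $\kappa$ for narrow resonances.

For general vertices, let $b=\max_a\|u_a\|/\sqrt{1-\zeta}$. We have

$$
\|g\|\le\frac1{1-\zeta}\ ,\qquad\|V\|\le\kappa+\omega\ ,\qquad\|\psi_a\|^2\le\frac{B_a}{1-\omega-\zeta}\ .
$$

In the norm defined by ${\rm Re}\,N$, the vector $(0,gu)$ has squared length ${\rm Re}\,u^\dagger gu\le b^2$, so $F$ has length at most $\sqrt{B_3}+b$. Treating the primed terms in the same way, we find from Eq. (15)

$$
\begin{aligned}
\sqrt{x^2+y^2}\ \le\ {}&\Big(L-\frac1L\Big)\left(\sqrt{B_1}+b\right)\left(\sqrt{B_3}+b\right)+2b^2\\
&+\left[\frac{2(\kappa+\omega)\,b}{\sqrt{1-\zeta}}+\|e\|\right]\frac{\sqrt{B_1}+\sqrt{B_3}}{\sqrt{1-\omega-\zeta}}\ .
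\end{aligned}
\tag{22}
$$

Each term is of second order as $m_s-m_d\to0$. For the resonance sector, Eq. (22) therefore contains the theorem of Ref. [7], supplies explicit constants, and remains valid for any $\kappa$. We do not claim that it is optimal when $b$, $\zeta$ or $e$ is nonzero.

**Cases of Equality**

For $\zeta=0$, Eq. (20) is attained for every $\kappa$ and $\omega$. Take a singlet $s$, a triplet $t$ which carries the weak vertex, and a triplet $\tilde t$ of opposite charge conjugation. Let $X$ have the values $Y$, $X_t$ and $-Y$ on these. Let $V$ have matrix element $\sigma$ between $s$ and $t_3$, $\sigma^*$ between $t_1$ and $\tilde t_2$, and $-\sigma^*$ between $t_2$ and $\tilde t_1$. This is the third component of a U-spin vector, and it conserves charge conjugation.

The two terms of Eq. (6) are then $w^2/(Q_0+iX_t)$ and $w^2/(Q_0^*+iX_t)$, with $Q_0=1-\sigma^2/(1+iY)$. Hence

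$$
\sqrt{x^2+y^2}=\frac{2\,|{\rm Im}\,Q_0|}{{\rm Re}\,Q_0}\sqrt{B_1B_3}\ .
$$

Put $c=\kappa+\omega L$, so that $c^2=L^2-1$. Apart from the trivial case $c=0$, choose $Y=(\kappa L-\omega)/c$. Then $Q_0=1+c(\kappa-i\omega)/(1+iL)$, which gives

$$
{\rm Re}\,Q_0=\frac{2L(\omega+\kappa L)}{c\,(1+L^2)}\ ,\qquad
|{\rm Im}\,Q_0|=\frac{c\,(\omega+\kappa L)}{1+L^2}\ .
$$

The coefficient is $c^2/L=L-1/L$, as claimed.

For the octets and singlets of Section II, again with linear breaking and symmetric vertices, the coefficient can be reduced. There $V$ annihilates $t_1$, so $y+ix=-\chi'^T(Q-1)\chi$ and $\|\chi'\|^2=B_1$. The choice $t=\omega(1+\kappa^2)/[\kappa(1-\omega^2)]$ in Eq. (16) gives $\alpha=1/\beta=(1+\kappa^2)/(1-\omega^2)$, and so $\rho=1$. Equation (17) with the lower sign yields

$$
x^2+y^2\le C^2B_1B_3\ ,\qquad C=\frac{\kappa^2+\omega^2}{\sqrt{(1+\kappa^2)(1-\omega^2)}}\ .
\tag{23}
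$$

The case $\kappa\omega=0$ follows by continuity, since $\kappa$ and $\omega$ entered only as upper bounds. By Eq. (12), equality holds for an ideal nonet at $X=\kappa\omega$. No collection of octets and singlets can exceed one suitably placed nonet with the same $\kappa$, $\omega$ and $B_1B_3$.

If all the states have the same $\eta$ and the vertices have no rescattering phases, Eq. (6) also gives $\eta y=B_3-B_1$. The point $(x,y)$ then lies in the disc

$$
x^2+y^2\le C^2B_1(B_1+\eta y)\ .
\tag{24}
$$

## IV. Comparison with Data

We apply these results to octets and singlets with linear breaking and $u_1=0$, so that $B_1=2\tan^2\theta\,B_{\rm CF}\simeq0.107\,B_{\rm CF}$. Spin-zero multiplets near $m_D$ are poorly known, and the following inputs are assumptions.

A squared-mass splitting of $0.3\ {\rm GeV}^2$, as between $K_2^*(1430)$ and $a_2(1320)$, and a width of 0.2 GeV give $\kappa\simeq0.8$. We take $\omega=0.2$. For the couplings we consider $u_3=0$ and $\|u_3\|=0.3\sqrt{B_1}$. The second value corresponds to about 20% breaking for a nonet one half-width from $m_D$. The Table gives the resulting lower limits on $B_{\rm CF}$ if resonances produce the measured central values of $x$ and $y$.

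**Table: Lower Limits on the Resonant Branching Fraction.**

| $\kappa$ | Eq. (14), $u_3=0$ | Eq. (14), $\Vert u_3\Vert=0.3\sqrt{B_1}$ | Eq. (24), pseudoscalars only |
|---|---|---|---|
| 0.5 | 23% | 10% | 30% |
| 0.8 | 10% | 5% | 16% |
| 1.1 | 5% | 3% | 12% |

These limits can be compared with two existing estimates of the weak vertex.

1. In vacuum saturation the CF vertex has magnitude $G_F\cos^2\theta\,|a_2|f_Df_Rm_D^2/\sqrt2$. The inputs of Ref. [3] are $|a_2|=0.55$, $f_D=0.2$ GeV, and $f_R=0.025$ and $0.01$ GeV for $K(1460)$ and $K(1830)$. With widths of 0.25 GeV, their separate branching fractions are $4\times10^{-4}$ and $6\times10^{-4}$. These lie about two orders of magnitude below the limits for $\kappa=0.8$.

2. Reference [7] considered the extreme assumption that $K_0^*(1950)$ mediates all of $D^0\to\bar K\pi$. With $B(D^0\to\bar K\pi)\simeq0.06$ and $B(K_0^*\to K\pi)\simeq0.52$, this means $B_{\rm CF}\simeq0.11$. Take $m_K=1.945$ GeV and $\Gamma_K=0.20$ GeV [4], and place the state in an ideal nonet with $\kappa=0.8$ and $\omega=\epsilon=0$. Equation (11) gives $x\simeq5\times10^{-3}$ and $y\simeq0.7\times10^{-3}$. A coupling this large can thus leave a mass difference of the observed size and sign after the full GIM cancellation, although $y$ is too small in this example.

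## V. Concluding Remarks

We have shown that the GIM mechanism constrains the resonance contribution to $D^0-\bar D^0$ mixing even where the expansion in SU(3) breaking fails. Equations (14), (20) and (23) bound $x$ as well as $y$ in terms of branching fractions and the size of the symmetry breaking. Their coefficients do not depend on the number of states, and they cannot be improved in the cases specified above. Equation (22) allows for departures from the Gell-Mann–Okubo relations.

The inequalities do not constrain the nonresonant part of the mixing amplitude, and the numbers in Section IV depend on the assumed spectroscopy. Masses and widths of the partners of $K_0^*(1950)$ and $K(1830)$ would fix $\kappa$ and $\omega$ for the nearest multiplets. Lattice or dispersive determinations of the weak vertices would fix $B_{\rm CF}$ and $u_a$. With those inputs, Eq. (14) would give a direct test of whether resonances can be the main source of charm mixing.

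## References

[1] LHCb Collaboration, R. Aaij *et al.*, "Progress in measurements of the CKM angle $\gamma$ and charm mixing at LHCb," arXiv:2611.26449.

[2] L. Dulibić, B. Melić and A. A. Petrov, "Nonperturbative Dynamics in $D$-meson Mixing," arXiv:2508.16337.

[3] E. Golowich and A. A. Petrov, Phys. Lett. B **427**, 172 (1998), hep-ph/9802291.

[4] M. Gronau, Phys. Rev. Lett. **83**, 4005 (1999), hep-ph/9908237.

[5] A. A. Petrov, "Width difference in the $D^0-\bar D^0$ system," hep-ph/0009160.

[6] H.-Y. Cheng and C.-W. Chiang, Phys. Rev. D **81**, 114020 (2010), arXiv:1005.1106.

[7] A. F. Falk, Y. Grossman, Z. Ligeti and A. A. Petrov, Phys. Rev. D **65**, 054034 (2002), hep-ph/0110317.

[8] M. Gronau and J. L. Rosner, Phys. Rev. D **86**, 114029 (2012), arXiv:1209.1348.

[9] A. L. Kagan and L. Silvestrini, Phys. Rev. D **103**, 053008 (2021).

[10] A. V. Cherkaev and L. V. Gibiansky, J. Math. Phys. **35**, 127 (1994).

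[11] H. Feshbach, Ann. Phys. (N.Y.) **5**, 357 (1958).
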